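\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\sq}{\operatorname{Sq}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ext}{\operatorname{Ext}}

\begin{document}
\title[The homotopy exponent of $DI(4)$]
{An upper bound for the homotopy exponent of the Dwyer-Wilkerson space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homotopy exponents, $p$-compact groups, unstable Adams spectral sequence, power maps}
\subjclass[2020]{55Q52, 55P45, 55T15}

\begin{abstract}
The $v_1$-periodic calculation of Bendersky and Davis shows that the exotic
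2-compact group $DI(4)$ has homotopy classes of order $2^{21}$. We prove that
$2^{29}$ annihilates all of the torsion in $\pi_*(DI(4))$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The space $DI(4)$ of Dwyer and Wilkerson \cite{DW} is a 2-complete loop space
whose classifying space has the rank-4 Dickson algebra as its mod 2 cohomology.
By \cite{AG}, every other simple 2-compact group comes from a Lie group.

Let $\exp_2(Z)$ denote the least $e$ such that $2^e$ annihilates the 2-torsion
in $\pi_*(Z)$. In \cite{BD}, Bendersky and Davis determined the $v_1$-periodic
homotopy groups of $DI(4)$. The largest order occurring there is $2^{21}$; for
example, $v_1^{-1}\pi_{8i+2}(DI(4))\approx\Z/2^{21}$ if $i\equiv90627$ mod
$2^{17}$. They deduced that $\exp_2(DI(4))\ge21$ and asked whether equality
holds. In the other direction, work of Long \cite{Lo} and Stanley \cite{St}
implies that $\exp_2(DI(4))$ is finite (see \cite[1.1]{CPSS}), but we know of no
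explicit upper bound in the literature.

In this paper, we bound all of the torsion in $\pi_*(DI(4))$, periodic or not.
We write $\Omega^k_0$ for the basepoint component of the $k$-fold loop space.

\begin{thm}\label{main}
The torsion in $\pi_*(DI(4))$ is annihilated by $2^{29}$, and so
$$21\le\exp_2(DI(4))\le29.$$
Moreover, the $2^{29}$th power map of $\Omega_0^{27}DI(4)$ is null-homotopic.
\end{thm}

Our proof shows that the elements of large order are controlled by a single
sphere.

\begin{thm}\label{spherethm}
There are maps of $2$-complete spaces
$S^{27}\xrightarrow{f}DI(4)\xrightarrow{q}S^{27}$, with $qf$ of degree $2^{10}$,
such that every torsion element $x\in\pi_*(DI(4))$ satisfies
$$2^{24}x=2^{14}f_*q_*x.$$
In particular, $\exp_2(DI(4))\le10+\max(14,\exp_2(S^{27}))$.
The degree $2^{10}$ is optimal: it divides the degree of every composite
$S^{27}\to DI(4)\to S^{27}$.
\end{thm}

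Selick's bound $\exp_2(S^{27})\le20$ from \cite{Se} now gives the upper bound 30.
One more factor of 2 is saved because $f\circ\eta=0$.

We do not decide whether $\exp_2(DI(4))=21$. Most of the remaining gap comes
from the exponent of $S^{27}$. The Barratt-Mahowald conjecture predicts
$\exp_2(S^{27})\le14$, and by \ref{spherethm} this would give
$\exp_2(DI(4))\le24$.

It is also shown in \cite{BD} that the spectrum $\Phi_1DI(4)$ has exponent
$2^{21}$. The Bousfield-Kuhn functors $\Phi_h$ preserve products and loops
(\cite{Ku}), so the last part of \ref{main} yields a bound which is independent
of the height.

\begin{cor}
For every $h\ge1$, the identity map of $\Phi_hDI(4)$ is annihilated by $2^{29}$.
\end{cor}

As in \cite{Lo} and \cite{St}, we obtain an exponent by factoring a power map
through spheres. Davis and Theriault \cite{DT} obtained explicit odd-primary
bounds for Lie groups from fibrations over spheres. No such fibrations are known
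for $DI(4)$, and so we must use obstruction theory on a complex of dimension 45.
We keep the power small by doing this high up in the unstable Adams tower, where
almost all of the obstruction groups vanish.

In Section \ref{towersec}, we describe this tower and state the facts that we
need about its $E_2$-term. In Section \ref{spheresec}, we factor the
$2^{20}$th power map of $DI(4)$ through $S^7\times S^{11}\times S^{27}$ and deduce
Theorems \ref{main} and \ref{spherethm}. The $E_2$-term is treated in Section
\ref{Lsec}. Unstable vanishing lines of the sort used there go back to Curtis
\cite{Cu}, Bousfield \cite{BoV}, and Mahowald \cite{Ma}; we include proofs because
the exact constants matter.

\section{Adams towers}\label{towersec}
In this section, we set up the obstruction theory and state a result, proved in
Section \ref{Lsec}, which controls the obstruction groups.

It is convenient to work with 2-local spaces. By \cite{DW}, the groups
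$\pi_n(BDI(4))$ have rank one over $\hat\Z_2$ for $n=8,12,28$ and are finite
otherwise. Rationalization gives a map from $BDI(4)$ to the product of the spaces
$K(\hat\Q_2,n)$, $n=8,12,28$. Let $B$ be its homotopy pullback along
$\prod K(\Q,n)\to\prod K(\hat\Q_2,n)$, and let $X=\Omega B$. Then $B$ is 2-local
of finite type, and $X$ has 2-completion $DI(4)$. The spaces $X$ and $DI(4)$ have
the same torsion homotopy and the same $\Omega^{27}_0$. From now on, spheres and
cells are 2-local, and cohomology has coefficients in $\F_2$.

Recall from \cite{DW} that $H^*(B)$ is polynomial on classes of degrees 8, 12, 14,
and 15. Correspondingly (see \cite[\S1]{LS}),
$$H^*(X)=\F_2[x_7,x_{11},x_{13}]/(x_7^4,x_{11}^2,x_{13}^2),$$
where the generators are primitive, $\sq^4x_7=x_{11}$, $\sq^2x_{11}=x_{13}$, and
$\sq^1x_{13}=x_7^2$. We give $X$ a minimal cell structure, with skeleta $X^{(d)}$.
There is one cell in each of the dimensions
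$$0,\,7,\,11,\,13,\,14,\,18,\,20,\,21,\,24,\,25,\,27,\,31,\,32,\,34,\,38,\,45,$$
and all attaching maps are zero in reduced cohomology.

We use the unstable Adams tower of Bousfield and Curtis \cite{BC}. For a
simply-connected 2-local space $Z$ of finite type, let
$Z_s=\overline W\Gamma_{2^s}GZ$. Here $GZ$ is the Kan loop group and $\Gamma_r$ is
its mod 2 restricted lower central series. Thus $Z_0\simeq Z$, and we set
$Z_{-1}=Z_0$. The tower has the following standard properties.

\begin{enumerate}
\item[(T1)] The space $Z_{s+1}$ is the fiber of a map $Z_s\to K_s$, where $K_s$ is
a product of mod 2 Eilenberg-MacLane spaces. Hence a map into $Z_s$ lifts to
$Z_{s+1}$ after it is preceded by a map which is zero in reduced cohomology. Each
$Z_s$ is as highly connected as $Z$, and $\pi_nZ_s\to\pi_nZ$ has finite kernel and
cokernel.

\item[(T2)] There is a map $\Si(Z_s)\to(\Si Z)_s$ over $\Si Z$, since $Z_s$ is a
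reduced homotopy functor of $Z$. A map $Y\to Z_k$ induces a map $Y_s\to Z_{k+s}$
lifting $Y_s\to Y\to Z_k$, since $\Gamma_a\Gamma_b\subset\Gamma_{ab}$.

\item[(T3)] Let $D^s_n(Z)=\im(\pi_nZ_s\to\pi_nZ_{s-1})$, and let $E_2^{s,n}(Z)$ be
the $E_2$-term in filtration $s$ and homotopy degree $n$. The derived couple gives
exact sequences
$$D^{s+1}_n\xrightarrow{i}D^s_n\xrightarrow{j}E_2^{s,n}\to D^{s+2}_{n-1}.$$
Convergence (\cite{BC}, \cite[Ch.~IV]{BK}) says that
$\bigcap_ti^tD_n^{s+t}=0$. In particular, $D^s_n=0$ if $E_2^{t,n}=0$ for all
$t\ge s$.

\item[(T4)] We have $2\pi_nZ_s\subset D^{s+1}_n$. If $\gamma\in D^s_n$, then
$2\gamma=i\gamma'$ for some $\gamma'\in D_n^{s+1}$ with
$j\gamma'=(j\gamma)\la_0$, where $\la_0$ is the class which detects the degree 2
map.
\end{enumerate}

\begin{lem}\label{obs}
Let $Y$ be $X$ or $\Si X$. Suppose that $Y$ has a cell of dimension $d>0$, and let
$c:Y^{(d)}\to S^d$ be the collapse map.
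\begin{enumerate}
\item[a.] The obstruction to extending a map $Y^{(d-1)}\to Z_s$ over $Y^{(d)}$ lies
in $D^{s+1}_{d-1}(Z)$.
\item[b.] If a map $Y^{(d)}\to Z_s$ lifts to $Z_{s+1}$ and is null on $Y^{(d-1)}$,
then it is homotopic to $\epsilon\circ c$ for some $\epsilon\in D^{s+1}_d(Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from (T1), since the attaching map is zero in reduced cohomology.
In (b), the map has the form $\epsilon\circ c$ with $\epsilon\in\pi_dZ_s$, and it
becomes null in $K_s$. As $c^*$ is injective, $\epsilon$ becomes null in $K_s$, and
so lifts to $Z_{s+1}$.
\end{proof}

Define increasing functions $U$ and $V$ on the integers by the following table.
$$\begin{array}{c|cccc}
s&4a&4a+1&4a+2&4a+3\\ \hline
U(s)&8a&8a+1&8a+2&8a+4\\
V(s)&8a-1&8a+1&8a+2&8a+3
\end{array}$$
Let $k_7=0$, $k_{11}=3$, and $k_{27}=10$.

\begin{thm}\label{E2}
\begin{enumerate}
\item[a.] If $m\ge7$ is odd and $0<r<V(s)$, then $E_2^{s,m+r}(S^m)=0$. Also
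$E_2^{16,44}(S^{11})\cdot\la_0=0$.
\item[b.] If $s\ge20$, $n\le45$, and $n\ne7,11,27$, then $E_2^{s,n+1}(B)=0$.
\item[c.] For $m=7,11,27$, there is $z_m\in E_2^{k_m,m+1}(B)$ such that
$z_m\la_0^{s-k_m}$ spans $E_2^{s,m+1}(B)$ for all $s\ge20$. Moreover,
$E_2^{s,m}(B)=0$ for $s\ge k_m+2$.
\item[d.] For $m=11,27$ and $s>k_m$, we have $E_2^{s,m+2}(B)=0$.
\end{enumerate}
\end{thm}

We will use the last three parts in the following form.

\begin{prop}\label{DB}
If $n\le45$ and $n\ne7,11,27$, then $D^{20}_{n+1}(B)=0$. For $m=7,11,27$, there
is $\gamma_m\in\pi_{m+1}(B_{k_m})$ such that $D^{20}_{m+1}(B)$ maps isomorphically
onto the $\Z_{(2)}$-submodule of $\pi_{m+1}(B)$ generated by the image of
$2^{20-k_m}\gamma_m$. If $m=11$ or $27$, then $\gamma_m\circ\eta=0$.
\end{prop}
\begin{proof}
The first statement is immediate from \ref{E2}b and (T3).

Let $k=k_m$. By \ref{E2}c, $D_m^{k+2}(B)=0$, and so $z_m$ detects some
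$\gamma_m\in\pi_{m+1}(B_k)$. By (T4), there are elements
$\delta_s\in D^s_{m+1}(B)$, $s\ge k$, such that $\delta_k$ is the image of
$\gamma_m$, $i\delta_{s+1}=2\delta_s$, and $j\delta_s=z_m\la_0^{s-k}$. Let
$D=D^{20}_{m+1}(B)$. By \ref{E2}c and (T3), each quotient
$D/i^tD^{20+t}_{m+1}$ is a finite cyclic 2-group generated by $\delta_{20}$, and
$D$ embeds in the inverse limit of these quotients. Since $D$ is a finitely
generated $\Z_{(2)}$-module of rank one, this limit is $\hat\Z_2$, and $D$ is free
on $\delta_{20}$. The kernel of $D\to\pi_{m+1}(B)$ is finite, hence zero.

Finally, $\gamma_m\circ\eta$ lies in $D^{k+1}_{m+2}(B)$ by (T1). This group is
zero for $m=11,27$ by \ref{E2}d.
\end{proof}

\section{Relationship with spheres}\label{spheresec}
In this section, we prove Theorems \ref{main} and \ref{spherethm}.

For $m=7,11,27$, the group $H_m(X;\Z_{(2)})$ is free of rank one, generated by the
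$m$-cell. Thus a map from $X$, or from a skeleton containing that cell, to $S^m$ or
to $S^m_s$ has a degree, measured in $H_m(S^m;\Z_{(2)})$. We begin with the top
sphere. The stable stems used here can be found in \cite{To}.

\begin{prop}\label{q}
There is a map $q:X\to S^{27}$ of degree $1$.
\end{prop}
\begin{proof}
We work stably. Let $\mu:X\wedge X\to X$ be the Hopf construction on the
multiplication, and let $A=X^{(11)}=S^7\cup_\nu e^{11}$. We first show that the
18-cell of $X$ is stably spherical.

The restriction of $\mu$ to $S^7\wedge A=S^{14}\cup_\nu e^{18}$ is nonzero on
$x_7x_{11}$. Hence the 18-cell of $X$ is attached by a unit multiple of
$\alpha\nu$, where $\alpha\in\pi_{14}^s(X^{(14)})$ is the restriction to $S^{14}$.
The group $\pi_{14}^s(X^{(14)}/A)=\pi^s_{14}(S^{13}\cup_2e^{14})$ is $\Z/2$,
generated by $\eta$ on the 13-cell. The boundary of this generator projects to
$\eta^2\ne0$ on the 11-cell. So $\alpha$ comes from some
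$\alpha'\in\pi_{14}^s(A)$.

Now $\pi_6^s$ is generated by $\nu^2$, and $\nu^3\ne0$. Therefore $\pi_{17}^s(A)$
is the image of $\pi_{10}^s\approx\Z/2$, which is detected in $ko$. Since
$\pi_3ko=0$, we have $ko\wedge A\simeq\Si^7ko\vee\Si^{11}ko$, and so
$\pi_{17}^s(A)$ injects into $ko_{17}(A)$. But $\nu$ acts trivially on $ko_*(A)$.
Thus $\alpha'\nu=0$, and there is a stable map $S^{18}\to X$ which is nonzero on
$x_7x_{11}$.

The coproduct of the top class $x_7^3x_{11}x_{13}$ contains the term
$x_7x_{11}\otimes x_7^2x_{13}$. Hence the composite
$$S^{18}\wedge X\to X\wedge X\xrightarrow{\mu}X\to S^{45}$$
is a stable map $X\to S^{27}$ of odd degree. It desuspends because
$45\le2\cdot27-2$, and we adjust it by a unit.
\end{proof}

Let $\rho:X\to X$ be a cellular map homotopic to the squaring map. It is zero in
reduced cohomology, since $H^*(X)$ is primitively generated, and the same is true
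of its restriction to each skeleton. Rationally, $X$ is a product of three odd
spheres on whose homotopy $\rho$ acts by 2. So $\rho$ has degree 2 on the cells of
dimension 7, 11, and 27, degree 4 on the 38-cell, and degree 8 on the 45-cell. The
next lemma exploits these larger degrees.

\begin{lem}\label{square}
Let $(d,r)=(38,4)$ or $(45,8)$, and suppose that $r\pi_{d-1}(Z_{s+1})=0$. For any
$h:X^{(d-1)}\to Z_s$, some lift of $h\rho$ to $Z_{s+1}$ extends over $X^{(d)}$.
\end{lem}
\begin{proof}
The complex $Y=X^{(d-1)}$ has dimension at most $d-4$. So the composite
$Y\to Z_s\to K_s$ factors through the product $K'$ of those factors of $K_s$ whose
homotopy is in degree at most $d-4$. Let $Y'$ be the fiber of $Y\to K'$. Then $h$
induces $h':Y'\to Z_{s+1}$, and $\rho$ lifts to $\rho':Y\to Y'$.

If $\phi\in\pi_{d-1}(Y)$ attaches the $d$-cell, then $\rho\phi=r\phi$ by the
relative Hurewicz theorem. Since $\pi_{d-1}(Y')\to\pi_{d-1}(Y)$ is an isomorphism,
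$\rho'\phi$ is divisible by $r$. Hence $h'\rho'\phi=0$.
\end{proof}

\begin{prop}\label{h}
There are maps $h_7:X\to S^7_{19}$ of degree $2^{19}$ and
$h_{11}:X\to S^{11}_{14}$ of degree $2^{14}$.
\end{prop}
\begin{proof}
By (T1), the degree $2^s$ map of $S^m$ lifts to $S^m_s$. This gives a map
$X^{(m)}\to S^m_s$ of degree $2^s$, which we try to extend using \ref{obs}a and
\ref{E2}a.

For $m=7$ and $s=19$, the obstructions lie in $D^{20}_*(S^7)$, in positive stems at
most 37. They vanish because $V(20)=39$.

For $m=11$, we start with $s=12$. The obstructions to extending over $X^{(34)}$ lie
in $D^{13}_*(S^{11})$, in positive stems at most 22, and $V(13)=25$. So we obtain a
map $X^{(34)}\to S^{11}_{12}$ of degree $2^{12}$.

Since $V(15)=27$, we have $D^{15}_{37}(S^{11})=0$. Then (T4) gives
$4\pi_{37}(S^{11}_{13})=0$, and Lemma \ref{square} yields a map
$X^{(38)}\to S^{11}_{13}$ of degree $2^{13}$.

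Since $V(18)=34$, we have $D^{18}_{44}(S^{11})=0$. If
$y\in\pi_{44}(S^{11}_{14})$, then (T4) shows that $8y=i^2\gamma$, where
$\gamma\in D^{17}_{44}$ and $j\gamma\in E_2^{16,44}\cdot\la_0=0$. Thus $\gamma=0$,
and $8\pi_{44}(S^{11}_{14})=0$. A second application of \ref{square} gives
$h_{11}$.
\end{proof}

We use the same names $h_7$ and $h_{11}$ for the resulting maps to $S^7$ and
$S^{11}$. The following factorization is the main step.

\begin{thm}\label{factor}
There are maps $g_7:S^7\to X$, $g_{11}:S^{11}\to X$, and $f:S^{27}\to X$, with
$g_{11}\circ\eta=0$ and $f\circ\eta=0$, such that in the group $[X,X]$
$$\rho^{20}=(g_7h_7\rho)\cdot(g_{11}h_{11}\rho^3)\cdot(fq\rho^{10}).$$
Here the powers of $\rho$ denote iterated composites.
\end{thm}
\begin{proof}
By (T1), \ref{q}, and \ref{h}, the maps $h_7\rho$, $h_{11}\rho^3$, and
$q\rho^{10}$ lift to maps
$$H_m:X\to S^m_{20-k_m},\qquad m=7,11,27,$$
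of degree $2^{20-k_m}$. For $a\in\Z_{(2)}$, apply (T2) to the element $a\gamma_m$
of \ref{DB} to form the composite
$$u_m(a):\Si X\xrightarrow{\Si H_m}\Si S^m_{20-k_m}\to S^{m+1}_{20-k_m}\to B_{20}.$$
Because $S^m_{20-k_m}$ is $(m-1)$-connected, the restriction of $u_m(a)$ to
$\Si X^{(m)}$ is the collapse onto $S^{m+1}$ followed by an element of
$\pi_{m+1}(B_{20})$. This element has the same image in $\pi_{m+1}(B)$ as
$2^{20-k_m}a\gamma_m$.

Let $G$ be the image of the homomorphism $[\Si X,B_{20}]\to[\Si X,B_{19}]$. We
claim that every element of $G$ is a product
$u_7(a_7)\,u_{11}(a_{11})\,u_{27}(a_{27})$. Suppose that $\delta\in G$ is null on
$\Si X^{(d-1)}$, where $X$ has a $d$-cell. By \ref{obs}b, its restriction to
$\Si X^{(d)}$ is given by some $\epsilon\in D^{20}_{d+1}(B)$. If $d\ne7,11,27$,
then $\epsilon=0$ by \ref{DB}. If $d$ is 7, 11, or 27, then \ref{DB} provides $a$
such that $u_d(a)$ and $\delta$ agree on $\Si X^{(d)}$, and we replace $\delta$ by
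$u_d(a)^{-1}\delta\in G$. The claim follows by induction over the cells.

By (T1), the adjoint $\Si X\to B$ of $\rho^{20}$ lifts to $B_{20}$. Apply the claim
to such a lift, and project to $[\Si X,B]=[X,X]$. This gives the stated formula,
where $g_7$, $g_{11}$, and $f$ are adjoint to the images of the $a_m\gamma_m$. The
assertions about $\eta$ follow from \ref{DB}.
\end{proof}

We now recall what is known about power maps on spheres.

\begin{lem}\label{spheres}
Let $K$ be a connected pointed complex, and let $A_m=[\Si^mK,S^m]$. Then
$2^5A_7=0$, and every element of $2^7A_{11}$ or $2^{19}A_{27}$ has the form
$\eta\circ\beta$.
\end{lem}
\begin{proof}
We use three factorizations, with $n\ge1$. The squaring map of $\Omega^2S^3$
factors through the suspension $\Omega S^2\to\Omega^2S^3$, and the fourth power map
of $\Omega^3S^{2n+1}$ factors through the double suspension. These are the
space-level forms of James's results \cite{Ja}; see \cite[\S5]{Co}. The squaring
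map of $\Omega^3S^{4n+1}$ factors through the double suspension, by Richter's
refinement \cite{Ri} of \cite{Se}. Thus
$$2A_3\subset EA_2,\qquad4A_{2n+1}\subset E^2A_{2n-1},\qquad
2A_{4n+1}\subset E^2A_{4n-1}.$$
It follows that $2^{3a}A_{4a+3}\subset E^{4a}A_3$. Since $K$ is connected, $A_1=0$,
and every element of $A_2$ lifts through $\eta:S^3\to S^2$. So $4A_3=0$, and $2A_3$
consists of elements of the form $\eta\circ\beta$. Now take $a=1$, 2, and 6.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be a torsion element of $\pi_*(X)$, or an element of $[\Si^{27}K,X]$ with
$K$ connected. Since $\rho_*x=2x$, Theorem \ref{factor} gives
\begin{equation}\label{formula}
2^{20}x=2\,g_{7*}h_{7*}x+2^3g_{11*}h_{11*}x+2^{10}f_*q_*x.
\end{equation}
Each of $h_{7*}x$, $h_{11*}x$, and $q_*x$ is either zero or belongs to a group
$A_m$ as in \ref{spheres}. Multiply (\ref{formula}) by $2^4$. The first term on the
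right vanishes by \ref{spheres}, and the second vanishes by \ref{spheres} and the
relation $g_{11}\circ\eta=0$. Hence
\begin{equation}\label{onesphere}
2^{24}x=2^{14}f_*q_*x.
\end{equation}
Therefore $2^{29}x=f_*(2^{19}q_*x)$, which is zero by \ref{spheres} and the
relation $f\circ\eta=0$. The statement about the power map is the case in which
$K=\Omega_0^{27}X$ and $x$ is the evaluation map. The lower bound is that of
\cite{BD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherethm}]
The displayed identity is (\ref{onesphere}). Evaluating \ref{factor} on
$\pi_{27}(X)\otimes\Q$ shows that $qf$ has degree $2^{10}$. It remains to show that
$2^{10}$ divides the degree of $qf'$ for every $f':S^{27}\to DI(4)$. This suffices
because $q$ has degree 1.

We use 2-adic $K$-theory. By the result of Suter recorded in \cite[2.1]{BD},
$K^*(BDI(4))$ is a power series algebra on real classes $\xi_8$, $\xi_{12}$, and
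$\xi_{24}$, and modulo decomposables
$$\psi^2\xi_8\equiv2^4\xi_8-2\xi_{12},\qquad
\psi^2\xi_{12}\equiv2^6\xi_{12}-2\xi_{24},\qquad
\psi^2\xi_{24}\equiv2^{14}\xi_{24}.$$
By \cite{JO}, $K^*(DI(4))$ is exterior on their suspensions $\bar\xi_i$. Let
$\iota$ generate $K^1(S^{27})$, and write $f'^*\bar\xi_i=b_i\iota$. Naturality of
$\psi^2$ for the adjoint $S^{28}\to BDI(4)$ gives
$$b_{24}=(2^5-2^{13})(2^3-2^{13})b_8.$$
Also $b_8$ is even, because $\xi_8$ is real and $28\equiv4$ mod 8. So $2^9$ divides
$b_{24}$.

Both $q^*\iota$ and $\bar\xi_{24}$ have Chern character concentrated in degree 27.
Hence $q^*\iota=c\,\bar\xi_{24}$ with $c\in\hat\Z_2$, and $qf'$ has degree
$cb_{24}$. In the Atiyah-Hirzebruch spectral sequence for mod 2 $K$-theory, $d_3$
is the Milnor operation $Q_1$, and $Q_1x_{11}=x_7^2$. The $E_4$-term therefore lies
in degrees 0, 7, 13, 20, 25, 32, 38, and 45. The reduction of $q^*\iota$ has odd
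degree and filtration at least 27, so it has filtration at least 45. It is thus
annihilated by $\bar\xi_8$. Since $\bar\xi_8\bar\xi_{24}\ne0$ mod 2, we conclude
that $c$ is even.
\end{proof}

\section{Vanishing lines}\label{Lsec}
In this section, we prove Theorem \ref{E2}.

Let $\La$ be the mod 2 lambda algebra (\cite{BC}, \cite{Cu}). It has a basis of
monomials $\la_{i_1}\cdots\la_{i_s}$ with $2i_t\ge i_{t+1}$, and
$$d\la_n=\sum_{t\ge1}\binom{n-t}{t}\la_{n-t}\la_{t-1}.$$
The subcomplex $\La(m)$ is spanned by 1 and the basis monomials with $i_1<m$. We
write $H^{s,r}$ for homology in length $s$ and degree $r$, where $\la_i$ has degree
$i$. Then $H^{s,r}(\La(m))=E_2^{s,m+r}(S^m)$, and
$H^{s,r}(\La)=\ext_{\mathcal A}^{s,s+r}(\F_2,\F_2)$. We use the standard facts that
$\La(m+1)/\La(m)$ is a shifted copy $\la_m\La(2m+1)$ of the complex $\La(2m+1)$,
and that
\begin{equation}\label{comp}
\la_i\La(m+i+1)\subset\La(m)\quad\text{if }i<m.
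\end{equation}

Let $C(m)=e_0\La(m)\oplus e_1\La(m)$, where $e_i$ has degree $i$ and length 0, with
$$d(e_0x)=e_0\,dx,\qquad d(e_1x)=e_0\la_0x+e_1\,dx.$$
Define $C$ in the same way using $\La$; its homology is the Adams $E_2$-term of the
mod 2 Moore spectrum. The vanishing theorems of Adams \cite{Ad} state that
\begin{equation}\label{Adams}
H^{s,r}(\La)=0\ \text{ if }0<r<V(s),\qquad H^{s,r}(C)=0\ \text{ if }r<U(s).
\end{equation}
We also need two entries of the stable chart (\cite[App.~A3]{Ra}):
\begin{equation}\label{chart}
H^{11,21}(\La)=0,\qquad H^{16,33}(\La)\cdot\la_0=0.
\end{equation}
The second holds because $H^{17,33}(\La)$ is spanned by $P^4h_1$, which is not a
multiple of $h_0$.

\begin{lem}\label{van}
Let $m\ge7$ be odd.
\begin{enumerate}
\item[a.] $H^{s,r}(\La/\La(m))=0$ if $r<m+U(s-1)$.
\item[b.] $H^{s,r}(C(m))=0$ if $r<U(s)$.
\item[c.] $H^{s,r}(\La(m))\to H^{s,r}(\La)$ is injective if $r<6+U(s-2)$.
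\end{enumerate}
\end{lem}
\begin{proof}
First we note that (a) in degrees at most $r+1$ implies (b) and (c) in degree $r$.
For (c), this is the long exact sequence. For (b), the complex $C/C(m)$ is an
extension of two shifted copies of $\La/\La(m)$. If $r<U(s)$, then
$$r+1\le U(s)\le U(s-2)+6<m+U(s-2).$$
So $H^{s-1,r+1}(C/C(m))=0$, and (b) follows from (\ref{Adams}).

Let $W_m=\La(m+2)/\La(m)$. The complex $\La/\La(m)$ is filtered with quotients
$W_m,W_{m+2},\ldots$. It therefore suffices to prove that
\begin{equation}\label{W}
H^{s,r}(W_m)=0\quad\text{if }r<m+U(s-1).
\end{equation}
We do this by induction on $r$, for all $s$ and all odd $m\ge7$ at once. It is
trivial for $r<7$.

We have $W_m=\la_m\La(2m+1)\oplus\la_{m+1}\La(2m+3)$. Since $m$ is odd, $\la_m\la_0$
occurs in $d\la_{m+1}$. Every other term of $d\la_m$ or $d\la_{m+1}$ has the form
$\la_a\la_b$ with $a<m$ and $a+b\in\{m-1,m\}$. For such a term and
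$x\in\La(2m+1)$, two applications of (\ref{comp}) give $\la_bx\in\La(m+a+1)$ and
then $\la_a\la_bx\in\La(m)$. Hence
$$W'=\la_m\La(2m+1)\oplus\la_{m+1}\La(2m+1)$$
is a subcomplex of $W_m$, and
$$H^{s,r}(W')\approx H^{s-1,r-m}(C(2m+1)),\qquad
H^{s,r}(W_m/W')\approx H^{s-1,r-m-1}(W_{2m+1}).$$
Suppose that $r<m+U(s-1)$. The first group vanishes by (b), which is available in
degree $r-m$ by the induction hypothesis. The second vanishes by the induction
hypothesis, because $U(s-1)\le U(s-2)+4$. This proves (\ref{W}).
\end{proof}

Since $V(s)\le6+U(s-2)$, the first part of \ref{E2}a follows from \ref{van}c and
(\ref{Adams}). The second part follows from \ref{van}c and (\ref{chart}), as
$33<6+U(15)=34$. In the same way, $21<6+U(9)=23$ gives
\begin{equation}\label{21}
H^{11,21}(\La(7))=0.
\end{equation}

We turn to $B$. Its cohomology is polynomial, so its $E_2$-term is described in
\cite{BC} (see also \cite{BoN}) as follows. Let $M$ be the desuspension of the
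module of primitives in $H_*(B)$, with basis $e_7,e_{11},e_{13},e_{14}$. Give
$M\otimes\La$ the differential
$$d(e\otimes x)=\sum_{t\ge1}e\sq^t\otimes\la_{t-1}x+e\otimes dx.$$
Then $E_2^{s,n+1}(B)\approx H^{s,n}(L)$, compatibly with right multiplication by
$\la_0$, where $L$ is the subcomplex
$$L=e_7\La(7)\oplus e_{11}\La(11)\oplus e_{13}\La(13)\oplus e_{14}\La(14).$$

Let $L'\subset L$ be the subcomplex obtained by replacing $\La(14)$ with $\La(13)$.
Since $e_{14}\sq^1=e_{13}$, the complex $L$ has an increasing filtration, with $L'$
as its third stage, whose quotients are
\begin{equation}\label{quots}
e_7\La(7),\qquad e_{11}\La(11),\qquad\Si^{13}C(13),\qquad e_{14}\la_{13}\La(27).
\end{equation}
We apply \ref{E2}a to the first, second, and fourth of these, and \ref{van}b to the
third. The fourth is a copy of $\La(27)$ shifted by 27 in degree and by 1 in length.

\begin{proof}[Completion of the proof of Theorem \ref{E2}]
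We have $V(20)=39$, $U(20)=40$, and $V(19)=35$. So, in length $s\ge20$ and degree
at most 45, the homology of the complexes (\ref{quots}) is spanned by
$$e_7\la_0^s,\qquad e_{11}\la_0^s,\qquad e_{14}\la_{13}\la_0^{s-1},$$
which have degrees 7, 11, and 27. This proves (b). For the first part of (c), it
now suffices to lift $e_7$, $e_{11}\la_0^3$, and $e_{14}\la_{13}\la_0^9$ to cycles
in the corresponding stages of the filtration.

The element $e_7$ is a cycle. The obstruction to lifting $e_{11}\la_0^3$ lies in
$H^{4,3}(\La(7))$, which is zero since $V(4)=7$. The obstruction to lifting
$e_{14}\la_{13}\la_0^9$ lies in the kernel of $H^{11,26}(L')\to H^{11,26}(L)$, and
hence in the kernel of $H^{11,26}(L')\to H^{11,26}(M\otimes\La)$. The complex
$(M\otimes\La)/L'$ is filtered by complexes $e_i(\La/\La(m))$ with $m\ge7$ odd and
$i\ge7$. By \ref{van}a, each of these has $H^{10,27}=0$, because
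$27-i\le20<7+U(9)$. So the kernel is zero, and the obstruction vanishes.

For the second part of (c), we must show that $H^{s,m-1}(L)=0$ for $s\ge k_m+2$.
This is trivial for $m=7$, and follows from $V(4)=7$ for $m=11$. For $m=27$, the
first three quotients contribute in stems 19, 15, and 13, while $V(12)=23$ and
$U(12)=24$.

For (d), we must show that $H^{s,m+1}(L)=0$ for $s>k_m$. If $m=11$, the first two
quotients contribute in stems 5 and 1, and $V(4)=7$. If $m=27$, the four quotients
contribute in stems 21, 17, 15, and 1. The first contribution vanishes by
(\ref{21}) for $s=11$, and because $V(12)=23$ for $s\ge12$. The others vanish
because $V(11)=19$, $U(11)=20$, and $V(10)=18$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ad} J. F. Adams, \emph{A periodicity theorem in homological algebra},
Proc. Cambridge Philos. Soc. {\bf 62} (1966), 365--377.
\bibitem{AG} K. K. S. Andersen and J. Grodal, \emph{The classification of 2-compact
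groups}, J. Amer. Math. Soc. {\bf 22} (2009), 387--436.
\bibitem{BD} M. Bendersky and D. M. Davis, \emph{$v_1$-periodic homotopy groups of
the Dwyer-Wilkerson space}, New York J. Math. {\bf 14} (2008), 379--392.
\bibitem{BoN} A. K. Bousfield, \emph{Nice homology coalgebras}, Trans. Amer. Math.
Soc. {\bf 148} (1970), 473--489.
\bibitem{BoV} A. K. Bousfield, \emph{A vanishing theorem for the unstable Adams
spectral sequence}, Topology {\bf 9} (1970), 337--344.
\bibitem{BC} A. K. Bousfield and E. B. Curtis, \emph{A spectral sequence for the
homotopy of nice spaces}, Trans. Amer. Math. Soc. {\bf 151} (1970), 457--479.
\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and
localizations}, Lecture Notes in Math. {\bf 304}, Springer, 1972.
\bibitem{CPSS} W. Chach\'olski, W. Pitsch, J. Scherer, and D. Stanley,
\emph{Homotopy exponents for large $H$-spaces}, Int. Math. Res. Not. (2008),
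rnn061.
\bibitem{Co} F. R. Cohen, \emph{A course in some aspects of classical homotopy
theory}, Lecture Notes in Math. {\bf 1286}, Springer, 1987, 1--92.
\bibitem{Cu} E. B. Curtis, \emph{Simplicial homotopy theory}, Advances in Math.
{\bf 6} (1971), 107--209.
\bibitem{DT} D. M. Davis and S. D. Theriault, \emph{Odd-primary homotopy exponents
of compact simple Lie groups}, Geom. Topol. Monogr. {\bf 13} (2008), 195--201.
\bibitem{DW} W. G. Dwyer and C. W. Wilkerson, \emph{A new finite loop space at the
prime two}, J. Amer. Math. Soc. {\bf 6} (1993), 37--64.
\bibitem{Ja} I. M. James, \emph{On the suspension sequence}, Ann. of Math.
{\bf 65} (1957), 74--107.
\bibitem{JO} A. Jeanneret and A. Osse, \emph{The $K$-theory of $p$-compact groups},
Comment. Math. Helv. {\bf 72} (1997), 556--581.
\bibitem{Ku} N. J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy
Appl. {\bf 10} (2008), 291--319.
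\bibitem{LS} R. Levi and N. Seeliger, \emph{Loop space homology associated to the
mod 2 Dickson invariants}, arXiv:1001.3581.
\bibitem{Lo} J. Long, Ph.D. thesis, Princeton University, 1978.
\bibitem{Ma} M. Mahowald, \emph{On the double suspension homomorphism}, Trans.
Amer. Math. Soc. {\bf 214} (1975), 169--178.
\bibitem{Ra} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, 2nd ed., AMS Chelsea, 2004.
\bibitem{Ri} W. Richter, \emph{The $H$-space squaring map on $\Omega^3S^{4n+1}$
factors through the double suspension}, Proc. Amer. Math. Soc. {\bf 123} (1995),
3889--3900.
\bibitem{Se} P. Selick, \emph{2-primary exponents for the homotopy groups of
spheres}, Topology {\bf 23} (1984), 97--99.
\bibitem{St} D. Stanley, \emph{Exponents and suspension}, Math. Proc. Cambridge
Philos. Soc. {\bf 133} (2002), 109--116.
\bibitem{To} H. Toda, \emph{Composition methods in homotopy groups of spheres},
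Ann. of Math. Studies {\bf 49}, Princeton Univ. Press, 1962.
\end{thebibliography}
\end{document}
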